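\documentclass[aps,prb,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Spin separation in real magnetic fields: Lorentz force, precession, and a sharp limit on the Stern-Gerlach effect with conduction electrons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stern-Gerlach-like separation of conduction electron spins is studied with a Boltzmann equation that keeps the Lorentz force, spin precession, and the transverse fields required by Maxwell's equations. For a convex sample in a weakly inhomogeneous vacuum field, the spin density is obtained with rigorous error bounds from ballistic times to the decay of the effect. Separation survives in strong fields, but the gradient that drives it necessarily relaxes spin as well. If precession is fast compared with the transit time $t_T$, and precession and cyclotron motion are slow compared with scattering, separation lasts at most $\sqrt{t_TT_1/2}$, where $T_1$ is the spin relaxation time. The constant is optimal. For a radial field the full equation is solved exactly.
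\end{abstract}

\maketitle

Spintronic structures expose mobile carriers to strongly varying magnetic fields \cite{zutic}, and it is natural to use these fields to sort spins. For electron beams this meets the objection of Bohr and Mott \cite{mott}: a gradient is always accompanied by transverse fields, and their Lorentz force blurs the splitting. Fabian and Das Sarma \cite{fd} proposed that conduction electrons escape the objection. They solved a Boltzmann model exactly and found that opposite spins gather at opposite ends of a sample within the transit time $t_T$, and can stay there for a time of order $T_1$. Their model omits the Lorentz force and the transverse spin, and the first omission is supported by comparing time scales for a millitesla field. In this paper we keep both. We obtain the spin density for a general field profile, prove when the solution of Ref.~\onlinecite{fd} holds, and show that Maxwell's equations impose a sharp limit on how long the separation lasts.

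Later treatments of the Stern-Gerlach (SG) effect in solids use drift-diffusion equations \cite{martin}, or a gradient that acts on spin only \cite{harmon}. Relaxation by field gradients is well known for neutral atoms \cite{gamblin,cates}. Its independence of the cell shape at high field was shown within second-order perturbation theory and the diffusion approximation \cite{guigue}. A Boltzmann equation with precession in a rotating field was studied in Ref.~\onlinecite{langen}. Sums and differences of Larmor and cyclotron frequencies are familiar from D'yakonov-Perel' relaxation \cite{ivchenko}, and our rate has the same structure. What we add is the solution of the SG problem with all these effects present, its nonperturbative error bounds, and the resulting limit.

The model is a degenerate isotropic electron gas with mass $m$, Fermi velocity $v$, $g$-factor $g\neq0$, and momentum relaxation time $\tau$. We write $\ell=v\tau$ and $D=v^2\tau/3$. The sample is bounded and convex, with piecewise smooth walls that reflect specularly and conserve spin. The field ${\bf B}=B{\bf b}$, $|{\bf b}|=1$, is static and obeys $\nabla\cdot{\bf B}=0$ and $\nabla\times{\bf B}=0$. The local cyclotron and Larmor frequencies are $\omega_c=eB/m$ and $\omega_L=g\mu_BB/\hbar$. The electrons are unpolarized at $t=0$.

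Let ${\bf n}$ be the direction of motion. Angular brackets average over ${\bf n}$, a bar averages over the sample, and $\tilde\phi=\phi-\langle\phi\rangle$. We use the scalar product $(\phi,\psi)=\overline{\langle\phi\cdot\psi\rangle}$ and its norm $\|\cdot\|$. To first order in the ratio of Zeeman to Fermi energy, the spin density is (Appendix \ref{a})
\begin{equation}\label{S}
{\bf S}=-\chi\left[{\bf B}-e^{-t/T_1}\langle{\bf u}\rangle\right],
\end{equation}
where $\chi=g\mu_BN_F/2$, $N_F$ is the density of states, and
\begin{gather}
\partial_t{\bf u}+{\cal T}{\bf u}-\omega_L{\bf b}\times{\bf u}=-\tilde{\bf u}/\tau,
\quad {\bf u}(0)={\bf B},\label{be}\\
{\cal T}=v\,{\bf n}\cdot\nabla+\omega_c({\bf b}\times{\bf n})\cdot\partial_{\bf n}.\nonumber
\end{gather}
Our goal is the longitudinal spin $S_\parallel={\bf b}\cdot{\bf S}$. We compare it with the solution $f$ of the problem without precession,
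\begin{equation}\label{f}
\partial_tf+{\cal T}f=-\tilde f/\tau,\qquad f(0)=B.
\end{equation}

Several scales enter. Assume $0<B\le2\bar B$. The variation of the field strength is $\sigma=\|B-\bar B\|$, with relative size $\delta=\sigma/\bar B$. The variation of its direction is measured by $\kappa=\max|\nabla{\bf b}|$, where $|\nabla{\bf b}|^2=\sum_{ij}(\partial_ib_j)^2$. Let $q^2$ be the lowest nonzero Neumann eigenvalue of $-\nabla^2$, so that $q=\pi/L$ for a rod of length $L$. Define
\begin{gather*}
t_T=\frac{1}{Dq^2},\qquad t_*=\left(A\sqrt{t_T}+2\sqrt\tau\right)^2,\\
\gamma=D\kappa^2,\qquad \epsilon=\sqrt{\gamma t_*},
\end{gather*}
with $A=\max\sqrt{1+\omega_c^2\tau^2}$. Spin feels the walls within a distance
\[
h=\ell+\sqrt{D/\min|\omega_L|},
\]
and we put $\eta=\sqrt{h/d}$. Here $d$ is the largest length that exceeds none of $1/q$, $1/\kappa$, and the volume-to-surface ratio, and for which $|\nabla^k\ln B|\le d^{-k}$ and $|\nabla^{k+1}{\bf b}|\le\kappa d^{-k}$, $k=1,2$. For a weak uniform gradient, $d$ is of the order of the sample width.

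Our main result is that, for $0\le t\le1/\gamma$,
\begin{gather}
S_\parallel=-\chi\left\{B-e^{-t/T_1}\left[\bar Be^{-\Gamma t}+\langle f\rangle-\bar B+{\cal E}\right]\right\},\label{main}\\
\|{\cal E}\|\le C\bar B\left(\epsilon\sqrt{\gamma t}+\eta\gamma t\right),\label{err}
\end{gather}
where $C$ is an absolute constant. The rate $\Gamma$ is the sample average of
\begin{align}
\Gamma_{\rm loc}={}&\frac{D|\nabla_\perp\ln B|^2}{1+\omega_L^2\tau^2}
+\frac{D(\nabla_\parallel\ln B)^2/2}{1+(\omega_L-\omega_c)^2\tau^2}\nonumber\\
&+\frac{D\Sigma^2/2}{1+(\omega_L+\omega_c)^2\tau^2}.\label{rate}
\end{align}
The gradients are taken across and along ${\bf b}$. The shear of the field lines is $\Sigma^2=(\partial_1b_1-\partial_2b_2)^2+(\partial_1b_2+\partial_2b_1)^2$, in axes perpendicular to ${\bf b}$. For $\omega_c=0$, Eq.~\ref{rate} reduces to the rate for atoms \cite{gamblin}. The proof occupies Appendixes \ref{a}--\ref{c}.

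The ballistic and diffusive regimes are contained in $f$, which becomes uniform according to
\begin{equation}\label{mix}
\|f-\bar B\|\le1.1\,\sigma e^{-4t/9t_*}.
\end{equation}
For $t\gg t_*$ there remains the quasiequilibrium profile
\begin{equation}\label{plateau}
S_\parallel\simeq-\chi\left[B({\bf r})-\bar Be^{-(\Gamma+1/T_1)t}\right].
\end{equation}
It has opposite signs in the high-field and low-field parts of the sample until the exponential has decayed appreciably.

Let us first determine when the solution of Ref.~\onlinecite{fd} holds. Three bounds with explicit constants cover the omitted effects.

(i) For all times, field strengths, $g$-factors, and mean free paths,
\begin{equation}\label{all}
\|{\bf b}\cdot{\bf u}-f\|\le\sqrt{5\gamma t}\left(\sigma+\bar B\sqrt{2\gamma t}\right).
\end{equation}
For a field of fixed shape $\gamma\sim\delta^2/t_T$. Precession is then negligible compared with the signal $\sigma$ as long as $t\ll t_T/\delta$, however strong the field. Equation \ref{plateau} shows that this range cannot be extended in general.

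(ii) Take a prism $0<z<L$ with sides parallel to $\hat{\bf z}$, and $B_z=B_0+B_1z>0$. Let $f^0$ solve Eq.~\ref{f} without the Lorentz force and with $f^0(0)=B_z$. Then
\[
\langle f^0\rangle=\bar B_z-\frac{4B_1}{L}\sum_{n\ge0}K(q_n,t)\frac{\cos q_nz}{q_n^2},
\]
where $q_n=(2n+1)\pi/L$ and $K$ is the exact kernel of Ref.~\onlinecite{fd} at $T_1=\infty$. At all times
\begin{equation}\label{prism}
\|f-f^0\|\le\max\frac{B_\perp^2}{2B_z}+\frac{\omega_\perp\tau}{2}|B_1|(L+4\ell).
\end{equation}
Here $B_\perp$ is the field normal to $\hat{\bf z}$ and $\omega_\perp=e\max B_\perp/m$. For $\ell\lesssim L$ the Lorentz force is thus harmless when $\omega_\perp\tau\ll1$, whatever the value of $\omega_ct$. Equation \ref{prism} also makes Eq.~\ref{main} explicit for this geometry.

(iii) Let ${\bf u}^0$ solve Eq.~\ref{be} without precession, and let $\Omega=\max|\omega_L|$. For any field, even one with zeros,
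\begin{equation}\label{weak}
\|{\bf u}-{\bf u}^0\|\le\Omega t_*(8+5\Omega t)\|{\bf B}\|.
\end{equation}
In weak fields, $\Omega t_*\ll1$, precession therefore matters only after a time $1/\Omega^2t_*$. This is motional narrowing \cite{cates}.

We now ask how long the separation can last when precession is fast, $|\omega_L|t_T\gg1$. Define its duration $t_s$ as the time at which the mean of $S_\parallel$ overtakes the rms spatial variation of $S_\parallel$. For a linear profile the region of reversed spin disappears at $\sqrt3\,t_s$.

Fix the sample and a vacuum field ${\bf F}_0({\bf r})$ whose $z$ component is not constant, and put ${\bf B}=B_0(\hat{\bf z}+\lambda{\bf F}_0)$. Keep $\omega_c\tau$ and $\omega_L\tau$ bounded, and let
\begin{equation}\label{limit}
\lambda\to0,\qquad\eta\to0,\qquad\delta T_1/t_T\to\infty.
\end{equation}
The last condition is needed for a quasiequilibrium separation to exist at all. In this limit $\epsilon\sim\delta$ and $\gamma\sim\Gamma\sim\delta^2/t_T$. For $t$ up to any fixed multiple of $t_T/\delta$, Eq.~\ref{err} gives $\|{\cal E}\|/\sigma=O(\delta^{1/2}+\eta)$. By Eqs.~\ref{main} and \ref{mix}, for $t\gg t_*$ the variation of $S_\parallel$ is $|\chi|\sigma$ and its mean has magnitude $|\chi|\bar B(1-e^{-(\Gamma+1/T_1)t})$, both up to $o(|\chi|\sigma)$. Hence
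\begin{equation}\label{ts}
t_s=\frac{\delta}{\Gamma+1/T_1}\,[1+o(1)].
\end{equation}

Without $\Gamma$, a larger gradient would always lengthen the separation. But the first two terms of Eq.~\ref{rate} are fixed by $\nabla B$, the driving force itself, and no design of the magnet can remove them. Put
\[
\Xi=\max\left\{1+(\omega_L-\omega_c)^2\tau^2,\ \tfrac12(1+\omega_L^2\tau^2)\right\},
\]
maximized also over the sample. Dropping the shear and using $\|\nabla B\|\ge q\sigma$, we find
\begin{equation}\label{lower}
\Gamma\ge\frac{D}{2\Xi}\,\overline{|\nabla\ln B|^2}
\ge\frac{\delta^2}{2\Xi t_T}\left(\frac{\bar B}{\max B}\right)^2.
\end{equation}
Maximizing Eq.~\ref{ts} over $\delta$ then yields
\begin{equation}\label{mott}
t_s\le\sqrt{\frac{\Xi\,t_TT_1}{2}}\;[1+o(1)]
\end{equation}
for every sample shape and field profile. This is a counterpart of the Bohr-Mott restriction for conduction electrons.

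When $\omega_c\tau$ and $|\omega_L|\tau$ are small, $\Xi=1$. When the gradient is along the field, only the first entry of $\Xi$ is needed. For free electrons $\omega_L=\omega_c$, so in that geometry a stronger field does not relax the limit at all.

The constant in Eq.~\ref{mott} is optimal. Take a circular rod of length $L$, with $q=\pi/L$ and radial coordinate $\rho$, in the vacuum field
\[
{\bf B}=B_0\nabla\left[z+(\lambda/q)\sin(qz)I_0(q\rho)\right].
\]
To first order in $\lambda$, $B=B_0[1+\lambda\cos(qz)I_0(q\rho)]$ and $b_\rho=\lambda\sin(qz)I_1(q\rho)$, where $I_k$ are modified Bessel functions. After taking the limit \ref{limit}, let the radius shrink. The transverse gradient and the shear vanish, and $B-\bar B$ becomes the lowest Neumann mode. Thus $\Gamma=\delta^2/2\Xi t_T$ whenever $\Xi$ equals its first entry, and Eq.~\ref{mott} is an equality at $\delta=\sqrt{2\Xi t_T/T_1}$. A uniform axisymmetric gradient does almost as well. For $\Xi=1$ it has $\Gamma=DB_1^2/2B_0^2$ and reaches $t_s=L\sqrt{T_1/24D}$, or 91\% of the limit.

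There is also a geometry in which Eq.~\ref{be} can be solved exactly. A flat slab cannot stay laterally uniform once the transverse fields are included, but a spherical shell can. Take $r_1<r<r_2$ and ${\bf B}\propto\hat{\bf r}/r^2$, the idealized field around the tip of a long thin magnet. Then $\langle{\bf u}\rangle=U(r,t)\hat{\bf r}$, and for arbitrary field strength, thickness, and mean free path (Appendix \ref{d})
\begin{equation}\label{series}
U=e^{-t/\tau}\sum_{k\ge0}\tau^{-k}G^{*(k+1)}(t)\,B.
\end{equation}
The star denotes convolution in time, and $G$ acts on radial functions as
\begin{equation}\label{G}
[G(t)F](r)=\int_{-1}^1\frac{d\mu}{2}\,F(r_t)\,\frac{a^2+p^2\cos\Theta_t}{a^2+p^2}.
\end{equation}
Here $p=r\sqrt{1-\mu^2}$ and $r_t=\sqrt{p^2+x_t^2}$. The coordinate $x_t$ starts at $r\mu$, grows at speed $v$, and changes sign at each wall. Finally,
\[
a=\frac{(\omega_L-\omega_c)r^2}{v},\qquad
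\Theta_t=\sqrt{a^2+p^2}\int_0^t\frac{v\,dt'}{r_{t'}^2}.
\]
The Lorentz force and the precession enter only through the constant $a$. For free electrons $a=0$, so they cancel to all orders and $S_\parallel/B$ is independent of the field strength. When curvature is neglected, the last factor in Eq.~\ref{G} is unity and Eq.~\ref{series} becomes the iterated integral equation of Ref.~\onlinecite{fd}.

Finally, we turn to possible experiments, taking $g=2$, the free electron mass, $D=0.01$ m$^2$/s, and $\tau=0.1$ ps. A micron sample in a field of 2 mT, like the one considered in Ref.~\onlinecite{fd}, has $\Omega t_*\approx0.005$. The time $1/\Omega^2t_*$ is about 0.6 $\mu$s, well beyond the $T_1=10$ ns assumed there. The signal is proportional to $\sigma$, however, which favors stronger fields. A 10 $\mu$m sample in 1 T has $t_T\approx1$ ns and $\omega_Lt_T\approx180$. Even for $T_1=1$ $\mu$s, Eq.~\ref{mott} then allows only about 22 ns. These are leading-order estimates, since we have not evaluated $C$.

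The signature of the limit is a maximum of $t_s$ as a function of the gradient, which could be sought with a ferromagnetic contact \cite{johnson} or by time-resolved optics. High-mobility semiconductors, in which $|\omega_L-\omega_c|\tau\gg1$, raise the maximum by this same factor. Rough walls and electron interactions lie outside our model. In the crossover $|\omega_L|t_T\sim1$ we have bounded the relaxation by Eq.~\ref{all} but not computed it.

In summary, SG separation of conduction electrons survives the Lorentz force and spin precession, and the spin density is given by Eq.~\ref{main} with a controlled error. When precession is fast, the gradient that separates the spins also relaxes them, and the separation lasts at most $\sqrt{\Xi t_TT_1/2}$.

\appendix

\section{\label{a}}

Let ${\bf s}$ be the spin vector of the semiclassical density matrix, and $f_F'$ the energy derivative of the Fermi function. To first order in the Zeeman energy,
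\begin{multline*}
\partial_t{\bf s}+{\cal T}{\bf s}-\omega_L{\bf b}\times{\bf s}-g\mu_Bf_F'\,v({\bf n}\cdot\nabla){\bf B}\\
=-\tilde{\bf s}/\tau-({\bf s}-g\mu_Bf_F'{\bf B})/T_1.
\end{multline*}
The last term on the left is the SG force. Substituting ${\bf s}=g\mu_Bf_F'({\bf B}-e^{-t/T_1}{\bf u})$ gives Eqs.~\ref{S} and \ref{be}.

Motion between collisions preserves phase-space volume, and precession preserves $|{\bf u}|$. Both ${\cal T}$ and $\omega_L{\bf b}\times$ are therefore antisymmetric on functions obeying the reflection condition. A scalar solution of
\begin{equation}\label{src}
\partial_t\phi+{\cal T}\phi+\tilde\phi/\tau=F
\end{equation}
satisfies
\begin{equation}\label{en}
\tfrac12\partial_t\|\phi\|^2=-\|\tilde\phi\|^2/\tau+(\phi,F).
\end{equation}
Such identities are obtained first on the domain of ${\cal T}$ and extend by continuity. Likewise,
\[
\|{\bf u}\|^2=\sigma^2+\bar B^2-2R,\qquad R=\int_0^t\|\tilde{\bf u}\|^2\frac{dt'}{\tau}.
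\]

Put $w={\bf b}\cdot{\bf u}$, $M=\overline{\langle w\rangle}$, and $\boldsymbol\xi=v({\bf n}\cdot\nabla){\bf b}$. Then $\boldsymbol\xi\cdot{\bf b}=0$, $\langle\boldsymbol\xi\rangle=0$, $\langle|\boldsymbol\xi|^2\rangle\le\gamma/\tau$, and $|\boldsymbol\xi|^2\le3\gamma/\tau$. The function $w$ obeys Eq.~\ref{src} with source $\boldsymbol\xi\cdot{\bf u}$. Hence $\dot M=(\boldsymbol\xi,\tilde{\bf u})$, and the Schwarz inequality gives $|M-\bar B|\le\sqrt{\gamma tR}$.

Let $X^2=2R+\|{\bf u}-M{\bf b}\|^2$. Since $\|{\bf u}\|^2=M^2+\|{\bf u}-M{\bf b}\|^2$,
\[
X^2=\sigma^2+\bar B^2-M^2\le\sigma^2+\bar B\sqrt{2\gamma t}\,X.
\]
With $\Lambda=\sigma+\bar B\sqrt{2\gamma t}$ it follows that
\begin{equation}\label{lam}
2R+\|{\bf u}-M{\bf b}\|^2\le\Lambda^2,\quad|M-\bar B|\le\Lambda\sqrt{\gamma t/2}.
\end{equation}

The function $\varphi=(w-M)-(f-\bar B)$ has zero mean and vanishes at $t=0$. It obeys Eq.~\ref{src} with $F=\boldsymbol\xi\cdot{\bf u}-\dot M$, for which
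\begin{equation}\label{Fb}
\|\langle F\rangle\|^2\le\gamma\|\tilde{\bf u}\|^2/\tau,\qquad
\|\tilde F\|^2\le3\gamma\Lambda^2/\tau.
\end{equation}
Equation \ref{en} gives $\partial_t\|\varphi\|^2\le2\|\varphi\|\,\|\langle F\rangle\|+\tau\|\tilde F\|^2/2$. The supremum $Y$ of $\|\varphi\|$ up to time $t$ thus obeys $Y^2\le\sqrt{2\gamma t}\,\Lambda Y+3\gamma t\Lambda^2/2$, so that
\begin{equation}\label{phi1}
\|\varphi\|\le3\Lambda\sqrt{\gamma t/2}.
\end{equation}
Since $\|w-f\|^2=\|\varphi\|^2+(M-\bar B)^2$, this proves Eq.~\ref{all}.

\section{\label{b}}

To follow the approach to uniformity we use the modified-norm method of hypocoercivity \cite{hypo}, here with a Lorentz force and explicit constants. Let $\phi$ and $F$ in Eq.~\ref{src} have zero mean. Put $x=\|\langle\phi\rangle\|$, $y=\|\tilde\phi\|$, and ${\bf j}=\langle{\bf n}\phi\rangle$, so that $\|{\bf j}\|\le y/\sqrt3$. Solve $-\nabla^2\Phi=\langle\phi\rangle$ with Neumann conditions. Then $\|\nabla\Phi\|\le x/q$, and in a convex domain the Hessian obeys $\|\nabla\nabla\Phi\|\le\|\nabla^2\Phi\|=x$ \cite{grisvard}. Define
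\[
I=\sqrt3\,q\,({\bf n}\cdot\nabla\Phi,\phi),\qquad|I|\le xy.
\]
Since $\nabla\Phi$ is tangential at the wall, ${\bf n}\cdot\nabla\Phi$ obeys the reflection condition. Therefore
\begin{multline*}
\frac{\dot I}{\sqrt3\,q}=(\nabla\dot\Phi,{\bf j})+v(n_in_k\partial_i\partial_k\Phi,\phi)\\
+(\nabla\Phi,\omega_c{\bf b}\times{\bf j}-{\bf j}/\tau)+({\bf n}\cdot\nabla\Phi,\tilde F).
\end{multline*}
The continuity equation gives $\|\nabla\dot\Phi\|\le v\|{\bf j}\|+\|\langle F\rangle\|/q$. The second term is at most $v(-x^2/3+\sqrt{2/15}\,xy)$, and the third is at most $Axy/(\sqrt3\,q\tau)$. With $c=q\ell/\sqrt3=\sqrt{\tau/t_T}$,
\begin{align*}
\tau\dot I&\le-cx^2+(A+1.1c)xy+cy^2+\tau P\\
&\le-\frac c2x^2+\frac{(A+2c)^2}{2c}y^2+\tau P,
\end{align*}
where $P=y\|\langle F\rangle\|+x\|\tilde F\|$.

Put $\alpha=c/(A+2c)^2\le1/8$ and $H=\|\phi\|^2/2+\alpha I$. Then $7\|\phi\|^2\le16H\le9\|\phi\|^2$. Let $Z^2=x^2/t_*+y^2/\tau$, which is at least $\|\phi\|^2/t_*$. Adding Eq.~\ref{en}, we obtain
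\begin{equation}\label{H0}
\dot H\le-Z^2/2+(x+\alpha y)\|\langle F\rangle\|+(y+\alpha x)\|\tilde F\|.
\end{equation}
Because $\alpha^2t_*\le\tau\le t_*$, the two brackets are at most $Z\sqrt{2t_*}$ and $Z\sqrt{2\tau}$. Hence
\begin{equation}\label{H}
\dot H\le-\frac{4H}{9t_*}+4t_*\|\langle F\rangle\|^2+4\tau\|\tilde F\|^2.
\end{equation}

For $F=0$ and isotropic initial data, Eq.~\ref{H0} gives Eq.~\ref{mix} and
\begin{equation}\label{int}
\int_0^\infty\|\phi\|^2dt\le t_*\|\phi(0)\|^2.
\end{equation}
For $\phi=\varphi$, Eqs.~\ref{lam}, \ref{Fb}, and \ref{H} give $H\le29\gamma t_*\Lambda^2$, so that
\begin{equation}\label{phi2}
\|\varphi\|\le9\epsilon\Lambda.
\end{equation}

To prove Eq.~\ref{prism}, note that $f^0$ depends only on $z$, $\mu=n_z$, and $t$, and obeys the reflection condition on all walls. The difference $f-f^0$ starts from $B-B_z\le B_\perp^2/2B_z$, a contribution whose norm cannot grow. Its source is $F=-\omega_c({\bf b}\times{\bf n})_z\partial_\mu f^0$. This has $\langle F\rangle=0$ and $\|F\|^2\le\omega_\perp^2\|\partial_\mu f^0\|^2/2$. By Eq.~\ref{en}, the part generated by $F$ has squared norm at most
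\[
\frac{\tau\omega_\perp^2}{4}\int_0^\infty\|\partial_\mu f^0\|^2dt.
\]
After unfolding the reflections,
\[
(\partial_t+v\mu\partial_z+1/\tau)\,\partial_\mu f^0=-v\,\partial_zf^0,
\]
so $\int\|\partial_\mu f^0\|^2dt\le\ell^2\int\|\partial_zf^0\|^2dt$. Equation \ref{int} applies to each Fourier mode of $f^0$ with $A=1$ and $q=q_n$, for which $t_*\le2/Dq_n^2+8\tau$. Summing over modes,
\[
\int_0^\infty\|\partial_zf^0\|^2dt\le B_1^2\left(\frac{L^2}{6D}+8\tau\right).
\]
The squared norm is thus at most $(\omega_\perp\tau B_1)^2(L^2/8+2\ell^2)$, which proves Eq.~\ref{prism}.

To prove Eq.~\ref{weak}, let ${\bf m}=\overline{\langle{\bf u}\rangle}$. Apply Eq.~\ref{H} to the components of $\boldsymbol\phi={\bf u}-{\bf m}-({\bf u}^0-\bar{\bf B})$. The source has norm at most $\Omega\|{\bf B}\|$, which gives $\|\boldsymbol\phi\|\le5\Omega t_*\|{\bf B}\|$. The mean ${\bf m}$ starts at $\bar{\bf B}$ and precesses about $\bar{\bf B}$, under an additional torque of size at most $\Omega\|{\bf u}-{\bf m}\|$. Using Eq.~\ref{mix} for the components of ${\bf u}^0$,
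\[
|{\bf m}-\bar{\bf B}|\le\Omega t_*(3+5\Omega t)\|{\bf B}\|.
\]
The two bounds add up to Eq.~\ref{weak}.

\section{\label{c}}

It remains to find $M(t)$. In this appendix $\lesssim$ hides an absolute constant. At each point choose right-handed axes with the third along ${\bf b}$. Represent transverse vectors by complex numbers, so that ${\bf b}\times$ is multiplication by $i$. With $\nu=n_1+in_2$ and $\mu={\bf n}\cdot{\bf b}$,
\[
\boldsymbol\xi=\xi_0+\xi_++\xi_-=v(k_0\mu+k_+\nu+k_-\nu^*).
\]
Here $k_0=({\bf b}\cdot\nabla){\bf b}$, $2k_+=\nabla\cdot{\bf b}+i{\bf b}\cdot\nabla\times{\bf b}$, and $2|k_-|=\Sigma$. Maxwell's equations give $k_0=\nabla_\perp\ln B$ and $2k_+=-\nabla_\parallel\ln B$. In particular,
\[
|\nabla{\bf b}|^2=|k_0|^2+2|k_+|^2+2|k_-|^2\ge\tfrac12|\nabla\ln B|^2,
\]
which is the Stein-Weiss inequality for harmonic gradients \cite{stein}. Together with $\sigma\le\|\nabla B\|/q$ it gives $\sigma\le3\epsilon\bar B$.

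The error in Eq.~\ref{main} is ${\cal E}=\langle\varphi\rangle+M-\bar Be^{-\Gamma t}$, and $\Gamma\le\gamma$. If $t\le t_*$ or $\eta\ge1$, Eq.~\ref{err} already follows from Eqs.~\ref{lam} and \ref{phi1}. We may therefore assume $t_*\le t\le1/\gamma$ and $h<d$. Then $\epsilon\le\sqrt{\gamma t}$ and $\Lambda\lesssim\bar B\sqrt{\gamma t}$.

For any time-independent $\boldsymbol\psi$ obeying the reflection condition,
\[
\partial_t(\boldsymbol\psi,{\bf u})=({\cal L}\boldsymbol\psi,{\bf u}),\quad
{\cal L}\boldsymbol\psi={\cal T}\boldsymbol\psi-\omega_L{\bf b}\times\boldsymbol\psi-\tilde{\boldsymbol\psi}/\tau.
\]
We have ${\cal L}{\bf b}=\boldsymbol\xi$, and we correct ${\bf b}$ so as to cancel this term. The Lorentz part of ${\cal T}$ multiplies $\xi_j$ by $ij\omega_c$, for $j=0,\pm1$. The transverse field
\[
\boldsymbol\zeta=\sum_j\frac{\tau\xi_j}{1+i(\omega_L-j\omega_c)\tau}
\]
thus satisfies ${\cal L}\boldsymbol\zeta=-\boldsymbol\xi+v{\bf n}\cdot\nabla\boldsymbol\zeta$. Since $\langle\mu^2\rangle=1/3$ and $\langle|\nu|^2\rangle=2/3$, and cross terms average to zero, $\langle\boldsymbol\xi\cdot\boldsymbol\zeta\rangle=\Gamma_{\rm loc}$.

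The field $\boldsymbol\zeta$ does not depend on the choice of transverse axes. Its denominators have the form $1+i\,{\rm const}\cdot B$, and their reciprocals have uniformly bounded derivatives with respect to $\ln B$. Hence $|\nabla^k\boldsymbol\zeta|\lesssim\ell\kappa/d^k$ for $k\le2$, at any field strength.

Choose a smooth cutoff $0\le\theta\le1$ that vanishes near the wall and equals one beyond distance $h$, with $|\nabla^k\theta|\lesssim h^{-k}$. By convexity this layer fills a fraction at most $h/d=\eta^2$ of the sample. Differentiating ${\bf b}\cdot\boldsymbol\zeta=0$ shows that
\[
\langle v{\bf n}\cdot\nabla(\theta\boldsymbol\zeta)\rangle=-\theta\Gamma_{\rm loc}{\bf b}+{\bf p},
\]
with ${\bf p}$ transverse. We remove ${\bf p}$ by means of $\boldsymbol\zeta_0=-{\bf b}\times{\bf p}/\omega_L$. The function $\boldsymbol\psi={\bf b}+\theta\boldsymbol\zeta+\boldsymbol\zeta_0$ equals ${\bf b}$ near the wall, and
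\begin{equation}\label{cell}
{\cal L}\boldsymbol\psi=-\theta\Gamma_{\rm loc}{\bf b}+\boldsymbol\varrho.
\end{equation}
The remainder $\boldsymbol\varrho$ is the sum of $(1-\theta)\boldsymbol\xi$, the anisotropic part of $v{\bf n}\cdot\nabla(\theta\boldsymbol\zeta)$, and $v{\bf n}\cdot\nabla\boldsymbol\zeta_0$. Thus $\langle\boldsymbol\varrho\rangle=0$. For $k=1,2$ we have $\|\nabla^k(\theta\boldsymbol\zeta)\|\lesssim\ell\kappa\eta/h^k$. By the definition of $h$,
\begin{gather*}
\|\boldsymbol\varrho\|\lesssim v\kappa\eta\left(1+\frac\ell h+\frac{D}{h^2\min|\omega_L|}\right)\lesssim\eta\sqrt{\gamma/\tau},\\
\|\theta\boldsymbol\zeta+\boldsymbol\zeta_0\|\lesssim\kappa h\le\eta^2\sqrt{\gamma t_T}.
\end{gather*}

Now pair Eq.~\ref{cell} with ${\bf u}$ and integrate in time. This gives $M-\bar B+\Gamma\int_0^tM\,dt'=E$, where
\begin{multline*}
E=-(\theta\boldsymbol\zeta+\boldsymbol\zeta_0,{\bf u}-M{\bf b})+\int_0^t(\boldsymbol\varrho,\tilde{\bf u})\,dt'\\
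+\int_0^t\left[\overline{(1-\theta)\Gamma_{\rm loc}}\,M-(\theta\Gamma_{\rm loc},w-M)\right]dt'.
\end{multline*}
By Eq.~\ref{lam}, the first two terms are $\lesssim\eta\sqrt{\gamma t}\,\Lambda$. In the last, $\Gamma_{\rm loc}\le\gamma$ and $|M|\le2\bar B$, while $\|w-M\|\le\sigma+9\epsilon\Lambda$ by Eq.~\ref{phi2}. Hence $|E(t')|\lesssim\bar B(\eta+\epsilon)\gamma t$ for all $t'\le t$. Solving the integral equation,
\[
M-\bar Be^{-\Gamma t}=E(t)-\Gamma\int_0^te^{-\Gamma(t-t')}E(t')\,dt',
\]
which is at most twice the supremum of $|E|$. Adding Eq.~\ref{phi2} and using $\gamma t\le\sqrt{\gamma t}$ proves Eq.~\ref{err}.

\section{\label{d}}

Orbits in a radial field go back to Poincar\'e \cite{poincare}. The Lorentz force is perpendicular to ${\bf r}$ and ${\bf n}$, so $x={\bf r}\cdot{\bf n}$ obeys $\dot x=v$, and $p=|{\bf r}\times{\bf n}|$ is constant. Introduce the frame ${\bf e}_3=\hat{\bf r}$, ${\bf e}_2={\bf r}\times{\bf n}/p$, ${\bf e}_1={\bf e}_2\times{\bf e}_3$. Along an orbit
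\[
\dot{\bf e}_3=(vp/r^2)\,{\bf e}_1,\qquad\dot{\bf e}_2=-\omega_c{\bf e}_1,
\]
so the frame turns with angular velocity $\omega_c{\bf e}_3+(vp/r^2){\bf e}_2$. A wall reflection reverses $x$ and leaves $p$ and the frame unchanged.

Relative to this frame the spin precesses with angular velocity $(v/r^2)(a{\bf e}_3-p{\bf e}_2)$. The axis is constant, even through reflections, and the total angle is $\Theta_t$. The radial-radial element of this rotation is the last factor in Eq.~\ref{G}.

By rotational symmetry $\langle{\bf u}\rangle$ is radial. Integrate Eq.~\ref{be} backward along an orbit, take the radial component, and average over directions, replacing $\mu$ by $-\mu$. The result is
\[
U(t)=e^{-t/\tau}G(t)B+\int_0^t\frac{dt'}{\tau}\,e^{-t'/\tau}G(t')U(t-t').
\]
Iteration gives Eq.~\ref{series}. Since $G$ does not increase the maximum modulus, the $k$th term is at most $e^{-t/\tau}(t/\tau)^k\max B/k!$, and the series converges for all $t$.

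As a check on Eq.~\ref{rate}, let $\ell\ll r$. During one flight $\Theta_t\simeq\varpi t$, with $\varpi=v\sqrt{a^2+p^2}/r^2$. Averaged over flight times, the last factor in Eq.~\ref{G} falls short of unity by $(\ell p/r^2)^2/(1+\varpi^2\tau^2)$. Using $\langle p^2\rangle=2r^2/3$ and dividing by $\tau$ gives, to leading order, the loss rate
\[
\frac{2D/r^2}{1+(\omega_L-\omega_c)^2\tau^2}.
\]
This is Eq.~\ref{rate} for $B\propto r^{-2}$.

\end{document}
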